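\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\tk}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\STU}{\operatorname{STU}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Wall crossing, chord diagrams, and a short proof of the Scannell--Sinha conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scannell and Sinha conjectured that the antidiagonal of the $E^2$ page of their spectral sequence for long knots, in odd ambient dimension, consists of the spaces of irreducible Feynman diagrams. This was proved by Conant and by Lambrechts and Turchin. We give a short, elementary and self-contained proof, which works over the integers. The isomorphism expands a bracket into chord diagrams. Its inverse pulls a chord diagram apart and records a bracket whenever two legs cross.
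\end{abstract}
\maketitle

\section{Introduction}
The space of long knots in $\R^{k+1}$ maps to a tower of approximations supplied by embedding calculus. For classical knots, the path components of the stages give knot invariants, which were conjectured in \cite{bcss} to be universal among additive Vassiliev invariants. Scannell and Sinha \cite{ss} described the first page of the associated rational homotopy spectral sequence. For even $k$ they predicted that the edge of the second page, which is the antidiagonal when $k=2$, consists of the spaces $\A^I_n\otimes\Q$ of irreducible Feynman diagrams. The purpose of this paper is to give a simpler proof of this statement, Theorem~\ref{main}.

Conant's proof \cite{co} goes from trees to chord diagrams through a sequence of modules of forests, each given by generators and relations. Maps in both directions are checked against each relation. The construction breaks down at the next-to-last module, and a separate calculation is needed to get past it. Dular \cite{du} later obtained a rational presentation by trees for string links, using a similar sequence of modules, an additional hexagon relation and averaging over permutations. Lambrechts and Turchin \cite{lt} prove a rational statement covering the whole $E^2$ page. Their argument rests on the Koszul property of the cohomology of configuration spaces, the polynomiality of the homology $E^2$ term, and an equivariant Eilenberg--Zilber theorem.

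Our proof has no intermediate modules and uses no homological algebra. We fix the target group once, and extend a single function with values in it from trees to larger and larger forests, by prescribing how it jumps when two legs cross. The gain is that the part of the function already constructed satisfies the $\STU$ relation itself. This reduces each consistency check to the Jacobi identity or a defining relation, and no step is exceptional. All trees are brackets in the Drinfeld--Kohno Lie algebra, so trivalent graphs and their calculus are not needed. This is done in Section~\ref{pres}. In the last section, one substitution into an exterior algebra converts these brackets into those of Scannell and Sinha and accounts for all of the signs.

{\bf Credits:} The $\STU^2$ relation, the idea of sliding trees to a separated position, and the outline of the proof of Proposition~\ref{image} are Conant's \cite{co}; see also Shi \cite{shi}. The closest precedent for Claim~\ref{paths} is Dular's study \cite{du} of cycles of slide moves, where squares and hexagons appear. Lemma~\ref{through} is a form of Bar-Natan's sliding lemma \cite[Lemma 3.1]{bn}. Integrating jumps by checking faces of codimension two is a standard method in Vassiliev theory (see \cite{st}), as is closing up horizontal chord diagrams. Our signs are a version of the usual comparison of orientations of a graph (see \cite{cv}). That the theorem holds over $\Z$ was already known \cite{co,bcks,shi}. None of these results is assumed below.

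\section{A summary of Scannell and Sinha's spectral sequence}\label{summary}
We work over $\Z$. A Lie algebra satisfies antisymmetry and the Jacobi identity, with Koszul signs if it is graded. Let $\B_m$ be the graded Lie algebra with generators $x_{pq}$ of degree one, for $1\le p\ne q\le m$, and relations
\[
x_{pq}=-x_{qp},\qquad [x_{pq},x_{rs}]=0,\qquad [x_{pq},x_{qr}]=[x_{qr},x_{rp}]=[x_{rp},x_{pq}],
\]
in which different letters denote different indices. A \emph{monomial} is an iterated bracket of generators. Write $M_{j,m}\subset\B_m$ for the span of the monomials of degree $j$ that involve all $m$ indices.\footnote{One gets the same module from monomials in the $x_{pm}$ alone. Indeed, by the relations, the subalgebra generated by the $x_{pm}$ is an ideal, so it contains $M_{j,m}$. If $\rho_i$ is the endomorphism that kills the generators involving $i$ and fixes the rest, then $\prod_i(1-\rho_i)$ fixes $M_{j,m}$ and removes every monomial that misses an index.}

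There are homomorphisms $\partial^r\colon\B_m\to\B_{m+1}$ for $0\le r\le m+1$. For $1\le r\le m$, replace the index $r$ by two consecutive indices $r^-<r^+$, substitute $x_{r^-s}+x_{r^+s}$ for $x_{rs}$, and renumber the indices in order. The map $\partial^0$ raises every index by one, and $\partial^{m+1}$ leaves the indices alone. The alternating sum $d=\sum_r(-1)^r\partial^r$ maps $M_{j,m}$ to $M_{j,m+1}$.

For even $k$, the first page of Scannell and Sinha's spectral sequence for long knots in $\R^{k+1}$, in the form used in \cite{co}, is
\[
E^1_{-m,\,j(k-1)+1}=M_{j,m}\otimes\Q,\qquad d^1=d.
\]
We need nothing else about the spectral sequence. Here is the result to be proved; the definition of $\A^I_n$ is recalled in Section~\ref{pres}.

\begin{theorem}\label{main}
For every $n\ge1$ we have $M_{n,n+1}/\operatorname{im}(d)\cong\A^I_n$. For even $k$,
\[
E^2_{-(n+1),\,n(k-1)+1}=\bigl(M_{n,n+1}/\operatorname{im}(d)\bigr)\otimes\Q\cong\A^I_n\otimes\Q .
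\]
\end{theorem}

For $k=2$ these are the antidiagonal terms $E^2_{-(n+1),n+1}$. Other even values of $k$ only change the grading.

To postpone the signs, we also use the Drinfeld--Kohno Lie algebra $\tk$. This is the ordinary Lie algebra with generators $t_{pq}$, for distinct \emph{real} numbers $p,q$, and relations
\[
t_{pq}=t_{qp},\qquad [t_{pq},t_{rs}]=0,\qquad [t_{pq},t_{qr}]=[t_{qr},t_{rp}]=[t_{rp},t_{pq}].
\]
The last family of relations can be written as
\begin{equation}\label{4t}
[t_{pq},t_{pr}+t_{qr}]=0.
\end{equation}

In either algebra, the \emph{graph} of a monomial has a vertex for each index that occurs and an edge $pq$ for each occurrence of a generator with indices $p,q$. A \emph{tree monomial} is a monomial whose graph is a tree. We write $a_{q\to p}$ for the result of renaming the index $q$ of $a$ as $p$.

\begin{lemma}\label{basic}
The following statements hold in $\tk$, and also in $\B_m$ with $x$ in place of $t$.
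\begin{enumerate}
\item A monomial with disconnected graph is zero.
\item Let $q$ be a vertex of a tree monomial $a$, and let $P$ be a finite set of indices containing no other vertex of $a$. Substituting $\sum_{p\in P}t_{pr}$ for each $t_{qr}$ turns $a$ into $\sum_{p\in P}a_{q\to p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Monomials with no common index commute. So if $[u,v]\neq0$, then the graphs of $u$ and $v$ meet, and by induction each is connected. This proves (1). In (2), a term that uses two or more elements of $P$ has as many edges as $a$ but more vertices, so it vanishes by (1).
\end{proof}

In particular $M_{n,n+2}=0$. Hence the second assertion of Theorem~\ref{main} follows from the first.

\section{A presentation of $\A^I_n$ by brackets}\label{pres}
A \emph{chord diagram} of degree $n$ consists of $n$ disjoint pairs of points of $\R$, up to order-preserving relabeling. The module $\A^I_n$ is generated by these diagrams, with two kinds of relations.
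\begin{itemize}
\item[4T:] Fix everything except one end of one chord, and let $pq$ be another chord. The diagrams with the free end just after $p$ and just after $q$ have the same sum as those with the free end just before $p$ and just before $q$.
\item[SEP:] A \emph{separated} diagram is zero. This means that some interval contains both ends of some chords and neither end of the others, with both kinds of chord present.
\end{itemize}

For a finite set $S\subset\R$, let $L(S)\subset\tk$ be the span of the tree monomials with vertex set $S$. We call an element of $L(S)$ a \emph{tree} of degree $|S|-1$, and the points of $S$ its \emph{legs}. Two trees with no common leg commute, and the bracket of two trees with exactly one common leg is a tree. For a leg $p$, we denote by $p^-<p^+$ two points very close to $p$, and we abbreviate $a_{p\to p^\pm}$ to $a_{p^\pm}$.

\begin{definition}
If $a$ and $b$ are trees with exactly two common legs $p$ and $q$, define the tree
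\[
\la a,b\ra_p=[a_{p^-},b_{p^+}]-[a_{p^+},b_{p^-}],
\]
and define $\la a,b\ra_q$ in the same way. By numbering its legs in order, regard any tree of degree $n$ as an element of $L_n=L(\{1,\dots,n+1\})$. Let $\T_n$ be the quotient of $L_n$ by the \emph{$\STU^2$ relations} $\la a,b\ra_p=\la a,b\ra_q$.
\end{definition}

Fix $n$. A \emph{forest} is an unordered list of trees of total degree $n$ with disjoint sets of legs. Thus a chord diagram is a forest of $n$ generators $t_{pq}$. A nonempty proper sublist is a \emph{clump} if some interval contains its legs and no other legs. A forest is \emph{separated} if it has a clump.

\begin{definition}
A function $f$ from forests to an abelian group is \emph{admissible} if
\begin{enumerate}
\item it is additive in each tree and unchanged by order-preserving relabeling of the legs of the forest;
\item it vanishes on separated forests;
\item whenever $a$ and $b$ have exactly one common leg $p$,
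\begin{equation}\tag{STU}
f(a_{p^-},b_{p^+},F)-f(a_{p^+},b_{p^-},F)=f([a,b],F).
\end{equation}
\end{enumerate}
Here and below, $F$ stands for the remaining trees of the forest, if any. We use the same term for a function defined only on the forests with at most a given number of trees.
\end{definition}

One identity will let us move a leg across a whole tree.

\begin{lemma}\label{through}
If the trees $a\in L(S)$ and $b$ have no common leg, and $q$ is a leg of $b$, then $\sum_{p\in S}[a,b_{q\to p}]=0$.
\end{lemma}
\begin{proof}
For $r\notin S$, the defining relations show that $\sum_{p\in S}t_{pr}$ commutes with each generator having both indices in $S$. So it commutes with $a$. By Lemma~\ref{basic}(2), the element $\sum_{p\in S}b_{q\to p}$ is a Lie polynomial in such sums and in generators with no index in $S$.
\end{proof}

\begin{theorem}\label{presentation}
$\T_n\cong\A^I_n$.
\end{theorem}

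\begin{proof}
We construct two admissible functions, $\kappa$ with values in $\A^I_n$ and $f$ with values in $\T_n$. Restricting $\kappa$ to trees and $f$ to chord diagrams will give inverse isomorphisms.

\medskip\noindent{\bf The function $\kappa$.}
Send an associative word $t_{p_1q_1}\cdots t_{p_nq_n}$ to the diagram with chords $\{p_i+i\varepsilon,q_i+i\varepsilon\}$, where $\varepsilon>0$ is small. Interchanging adjacent letters with no common index does not change the diagram, and relation \eqref{4t}, inserted in a word, becomes a 4T relation. We therefore get a linear map from the degree $n$ part of the enveloping algebra of $\tk$ to $\A^I_n$. Let $\kappa(a_1,\dots,a_\ell)$ be the image of the product $a_1\cdots a_\ell$, whose factors commute.

Conditions (1) and (2) are immediate. Condition (STU) is the identity $ab-ba=[a,b]$, since the chord ends near $p$ that come from the first factor precede those that come from the second. So $\kappa$ is admissible.

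\medskip\noindent{\bf The function $f$.}
On a single tree, let $f$ be its class in $\T_n$. Now let $\ell\ge2$, and suppose that $f$ is defined and admissible on forests with fewer than $\ell$ trees. We extend it to forests with $\ell$ trees by means of three claims. The first says that $\STU^2$ survives the presence of other trees.

\begin{claim}\label{spectators}
If $a$ and $b$ have exactly two common legs $p,q$, and $F$ has at most $\ell-2$ trees, then
\[
f(\la a,b\ra_p,F)=f(\la a,b\ra_q,F).
\]
\end{claim}
\begin{proof}
We induct on the number of trees in $F$. For empty $F$ this is the definition of $\T_n$. Otherwise, move the legs of $F$ one at a time, leftmost first and keeping their order, until they all lie to the left of $a$ and $b$. Both sides are then zero by (2). So it suffices to see that they change by equal amounts when a leg $s$ of a tree $c$ of $F$ passes a leg $r$ of $a$ or $b$.

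Put $c'=c_{s\to r}$, and let $F'$ be $F$ without $c$. By (STU), the left side changes by $f([z,\la a,b\ra_p],F')$, where $z=c'$ if $r\ne p$, and $z=c'_{p^-}+c'_{p^+}$ if $r=p$. Apply the Jacobi identity, remembering that trees with no common leg commute. In both cases the change is
\[
f\bigl(\la[c',a],b\ra_p,F'\bigr)+f\bigl(\la a,[c',b]\ra_p,F'\bigr),
\]
where the first term is absent if $r$ is not a leg of $a$, and the second if $r$ is not a leg of $b$. The right side changes by the same expression with subscript $q$. These agree by induction.
\end{proof}

Fix $\ell$ trees of total degree $n$. Let $X$ be the space of placements of their legs in $\R$ that preserve the order of the legs within each tree. It is an open convex subset of $\R^{n+\ell}$. The hyperplanes on which legs of different trees coincide cut $X$ into chambers, whose points are forests. On a wall between two chambers, exactly two trees $a,b$ meet, at one leg $p$. Define the \emph{jump} from the side $(a_{p^+},b_{p^-},F)$ to the side $(a_{p^-},b_{p^+},F)$ to be $f([a,b],F)$. This involves only $\ell-1$ trees. It is constant along the wall, and it changes sign when the crossing is reversed.

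\begin{claim}\label{paths}
The total jump along a generic path in $X$ depends only on the chambers where it starts and ends.
\end{claim}
\begin{proof}
Since $X$ is convex, a generic loop bounds a disk that misses the faces of codimension at least three and meets those of codimension two transversally, in finitely many points. So it suffices to consider a small loop around a face of codimension two. On such a face there is either one triple point or two double points.

{\bf Case 1.} Legs of three trees $a,b,c$ meet at one point. The loop puts these legs successively in the orders $bac$, $abc$, $acb$, $cab$, $cba$, $bca$. It crosses the hyperplane where $a$ meets $b$ twice, in opposite directions, once with $c$ on the right and once with $c$ on the left. By (STU), these two jumps add up to $f([[a,b],c],F)$. The other four pair off in the same way, and the total is
\[
f\bigl([[a,b],c]+[[c,a],b]+[[b,c],a],F\bigr)=0 .
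\]

{\bf Case 2.} There are two double points $p$ and $q$. The loop crosses four walls, and its total jump is $\pm(D_p-D_q)$. Here $D_p$ is the difference between the jumps at $q$ for the two resolutions of $p$, and $D_q$ is defined symmetrically. There are three possibilities.
\begin{itemize}
\item Four trees are involved: $a,b$ meet at $p$ and $c,c'$ meet at $q$. By (STU), $D_p=f([a,b],[c,c'],F)=D_q$.
\item Three trees are involved: $a,b$ meet at $p$ and $b,c$ meet at $q$. By (STU), $D_p=f([a,[b,c]],F)$ and $D_q=f([[a,b],c],F)$. These are equal because $[a,c]=0$.
\item Two trees $a,b$ meet at both points. Then $D_p=f(\la a,b\ra_p,F)$ and $D_q=f(\la a,b\ra_q,F)$. These are equal by Claim~\ref{spectators}.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{base}
The total jump between any two separated forests in $X$ is zero.
\end{claim}
\begin{proof}
Two kinds of move have total jump zero. The first rearranges the legs inside a clump; here every jump is the value of $f$ on a separated forest. The second carries an outside leg all the way across a clump; here the jumps at the legs of any one tree of the clump add up to zero, by Lemma~\ref{through}.

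Start with a separated forest and choose a clump. Moves of the second kind bring all other legs to its right, so that the other trees also form a clump. Moves of the first kind then place the $\ell$ trees in disjoint intervals. Now every tree is a clump, and moves of the second kind put the trees in any order we like. Thus all separated forests can be brought to one chamber with total jump zero.
\end{proof}

Define $f$ on a forest in $X$ to be the total jump along a generic path that leads to it from a separated forest. By Claims~\ref{paths} and~\ref{base} the choices do not matter. Order invariance, (2) and (STU) hold by construction. Additivity holds because one path serves for all trees with the given legs, and each jump is additive in each tree. This completes the induction, so $f$ is defined and admissible on all forests.

\medskip\noindent{\bf The isomorphism.}
If $a$ and $b$ have exactly two common legs $p,q$, then (STU) at $q$ gives
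\[
\kappa(\la a,b\ra_p)=\kappa(a_{p^-q^-},b_{p^+q^+})-\kappa(a_{p^-q^+},b_{p^+q^-})-\kappa(a_{p^+q^-},b_{p^-q^+})+\kappa(a_{p^+q^+},b_{p^-q^-}).
\]
This is symmetric in $p$ and $q$, so $\kappa$ induces a map $\Phi\colon\T_n\to\A^I_n$. In the other direction, $f$ vanishes on separated chord diagrams, and by (STU) its value on a 4T relator is $f([t_{pq},t_{pr}+t_{qr}],F)=0$. So $f$ induces a map $\Psi\colon\A^I_n\to\T_n$.

An admissible function is determined by its values on single trees. Indeed, a forest with several trees can be moved to a separated position, and by (STU) the changes along the way are values on forests with fewer trees. Hence $\Phi f=\kappa$, which on chord diagrams says that $\Phi\Psi=\operatorname{Id}$.

An admissible function is also determined by its values on chord diagrams. Indeed, by Lemma~\ref{basic}(1), a nonzero tree monomial of degree at least two is the bracket of two tree monomials with exactly one common leg, so (STU) leads to forests with more trees. Hence $\Psi\kappa=f$, which on trees says that $\Psi\Phi=\operatorname{Id}$.
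\end{proof}

\section{Comparison with $E^2$}\label{comparison}
It remains to identify $M_{n,n+1}/\operatorname{im}(d)$ with $\T_n$. The map will replace $x$ by $t$, with a sign.

\begin{definition}
Let $\Lambda$ be the exterior algebra on generators $e_p$, $p\in\R$. For a monomial $w$, let $\pi(w)\in\Lambda$ be the product, from left to right, of one factor $e_q-e_p$ for each letter $x_{pq}$ or $t_{pq}$ of $w$. If $w$ is a tree monomial with vertices $s_0<\dots<s_j$, and $v$ is one of them, define $\omega(w)\in\Lambda$ and the sign $\epsilon(w)$ by
\[
\omega(w)=e_v\,\pi(w)=\epsilon(w)\,e_{s_0}\cdots e_{s_j}.
\]
\end{definition}

The product does not depend on $v$, because $(e_q-e_p)\pi(w)=0$ for every edge $pq$. To see that it has the stated form, reorder the factors so that the tree grows from $v$ one edge at a time. Each factor may then be replaced by $\pm e_s$, where $s$ is the new vertex. If two tree monomials $a,b$ have only the vertex $v$ in common, then $\pi([a,b])=\pi(a)\pi(b)$ gives the rule
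\begin{equation}\label{glue}
\omega(a)=e_vA,\quad\omega(b)=e_vB\quad\Longrightarrow\quad\omega([a,b])=e_vAB .
\end{equation}

{\bf Example:} For $w=[x_{24},[x_{14},x_{34}]]$ we have $\omega(w)=e_4(e_4-e_2)(e_4-e_1)(e_4-e_3)=-e_1e_2e_3e_4$, so $\epsilon(w)=-1$.

\begin{proposition}\label{twist}
There is an isomorphism $\Theta\colon M_{n,n+1}\to L_n$ sending each tree monomial $w(x)$ to $\epsilon(w)\,w(t)$.
\end{proposition}
\begin{proof}
The formula $[\alpha\otimes u,\beta\otimes v]=\alpha\beta\otimes[u,v]$ makes $\Lambda\otimes\tk$ a graded Lie algebra, with the grading of $\Lambda$. The same formula makes $\bigoplus_j\Lambda^j\otimes\B_{n+1}^j$ an ordinary Lie algebra, where superscripts denote degree, since the Koszul signs of the two factors cancel. We claim that there are homomorphisms from $\B_{n+1}$ and $\tk$ to these two algebras given by
\[
x_{pq}\mapsto(e_q-e_p)\otimes t_{pq},\qquad\qquad t_{pq}\mapsto(e_q-e_p)\otimes x_{pq},
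\]
where $x_{pq}$ is read as zero if an index lies outside $\{1,\dots,n+1\}$. The first two families of relations are clearly respected. So is the third, because
\[
(e_q-e_p)(e_r-e_q)=e_pe_q+e_qe_r+e_re_p
\]
is invariant under cyclic permutations of $p,q,r$.

Apply either homomorphism, multiply on the left by $e_1$, and take the coefficient of $e_1\cdots e_{n+1}$. On tree monomials with vertices $1,\dots,n+1$, the resulting linear maps are $w(x)\mapsto\epsilon(w)w(t)$ and $w(t)\mapsto\epsilon(w)w(x)$. These monomials span $L_n$ by definition and $M_{n,n+1}$ by Lemma~\ref{basic}(1), so we obtain inverse isomorphisms.
\end{proof}

\begin{proposition}\label{image}
$\Theta$ carries $d(M_{n,n})$ onto the span of the $\STU^2$ relators.
\end{proposition}
\begin{proof}
We first show that $M_{n,n}$ is spanned by brackets $[a,b]$ of tree monomials with exactly two common vertices. The graph of a nonzero monomial $[u,v]\in M_{n,n}$ is connected and has one cycle, possibly a double edge. The graphs of $u$ and $v$ are connected too. So either they are trees with two common vertices, or they have one common vertex and one of them, say that of $v$, contains the cycle. In the latter case, induction on the degree lets us take $v=[a,b]$ of the desired form. Then each nonzero term on the right of
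\[
[u,[a,b]]=[[u,a],b]\pm[a,[u,b]]
\]
has the desired form too.

Let $c=[a,b]$ be such a bracket, with common vertices $p$ and $q$. For $1\le r\le n$, Lemma~\ref{basic}(2), applied to $a$ and to $b$, gives $\partial^rc=c_{r^-}+c_{r^+}$, plus two mixed terms when $r$ is $p$ or $q$. After renumbering, $c_{r^+}$ and $c_{r^-}$ are the copies of $c$ that skip the indices $r$ and $r+1$ respectively, while $\partial^0c$ and $\partial^{n+1}c$ skip $1$ and $n+1$. These copies cancel in pairs in the alternating sum. Only the mixed terms remain:
\begin{equation}\label{dc}
dc=(-1)^p\bigl([a_{p^-},b_{p^+}]+[a_{p^+},b_{p^-}]\bigr)+(-1)^q\bigl([a_{q^-},b_{q^+}]+[a_{q^+},b_{q^-}]\bigr).
\end{equation}

To find their signs, write $\omega(a)=e_pe_q\alpha$ and $\omega(b)=e_pe_q\beta$, where $\alpha$ and $\beta$ are signed products of the other $e_s$. Put $\gamma=(-1)^{\deg\alpha}\alpha\beta$. Then \eqref{glue} gives
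\[
\omega([a_{p^\mp},b_{p^\pm}])=\pm\, e_{p^-}e_{p^+}e_q\gamma,\qquad
\omega([a_{q^\mp},b_{q^\pm}])=\pm\, e_{q^-}e_{q^+}e_p\gamma .
\]
Define $\eta=\pm1$ by $e_pe_q\gamma=\eta\,e_1\cdots e_n$. With a hat marking an omitted factor, we have
\[
e_q\gamma=-(-1)^p\eta\;e_1\cdots\widehat{e_p}\cdots e_n,\qquad
e_p\gamma=(-1)^q\eta\;e_1\cdots\widehat{e_q}\cdots e_n .
\]
The products $e_{p^-}e_{p^+}$ and $e_{q^-}e_{q^+}$ are central, so they can be moved into the gaps. Hence the four monomials in \eqref{dc} have signs $\epsilon$ equal to $-(-1)^p\eta$, $(-1)^p\eta$, $(-1)^q\eta$ and $-(-1)^q\eta$, in that order. Therefore
\[
\Theta(dc)=\eta\bigl(\la a,b\ra_q-\la a,b\ra_p\bigr),
\]
where $a$ and $b$ on the right are read in $\tk$. Since the relators are bilinear in $a$ and $b$, these elements span all of them.
\end{proof}

Propositions~\ref{twist} and~\ref{image} and Theorem~\ref{presentation} give isomorphisms
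\[
M_{n,n+1}/\operatorname{im}(d)\xrightarrow{\ \Theta\ }\T_n\xrightarrow{\ \Phi\ }\A^I_n ,
\]
which proves Theorem~\ref{main}.

\end{document}
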